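\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Inhomogeneous approximation and bad numbers]
{A note on badly approximable numbers that are inhomogeneously well approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a problem of Hussain and Simmons: given a shift $\gamma$, how many
badly approximable numbers $x$ satisfy $\|qx-\gamma\|<q^{-\tau}$ for infinitely
many $q$? We show that these numbers form a set of the largest possible Hausdorff
dimension $2/(1+\tau)$ whenever $1\le\tau<\min(\omega,3)$, where $\omega$ is the
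irrationality exponent of $\gamma$. This covers every irrational shift when
$\tau<2$, and it holds for countably many shifts at once. The number $3$ is
sharp: there are Liouville shifts for which the set is empty for all $\tau>3$.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{J} Jarn\'{\i}k proved that the set
$$
\Bad=\Big\{x\in\R:\ \inf_{q\in\N}q\|qx\|>0\Big\}
$$
of badly approximable numbers has Hausdorff dimension $1$. Here $\|\cdot\|$ is
the distance to the nearest integer. More precisely, let $E_A\subset\Bad$ consist
of the irrationals in $[0,1]$ with all partial quotients at most $A$. Then
$\dim E_A\to1$ as $A\to\infty$.

At the opposite end are the well approximable numbers. For $\gamma\in\R$ and
$\tau\ge1$ put
$$
W_\gamma(\tau)=\{x\in\R:\ \|qx-\gamma\|<q^{-\tau}
\text{ for infinitely many }q\in\N\}.
$$
Levesley~\cite{L} extended the Jarn\'{\i}k--Besicovitch theorem by showing that,
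whatever the shift,
\begin{equation}\label{lev}
\dim W_\gamma(\tau)=\frac{2}{1+\tau}.
\end{equation}

Homogeneous and inhomogeneous approximation are linked by transference theorems
going back to Khintchine (see \cite[Ch.~V]{C} and \cite{BL}). If $x\in\Bad$, then
for every $\gamma$ the inequality $\|qx-\gamma\|\ll 1/q$ has infinitely many
solutions, and for almost every $\gamma$ the exponent of $q$ cannot be improved.
This does not tell us whether a \emph{prescribed} $\gamma$ is exceptional for
some $x\in\Bad$. A rational $\gamma$ never is, as one sees by clearing the
denominator.

Recently Hussain and Simmons~\cite{HS} used a variant of Schmidt's game to study
numbers which are well approximable in the homogeneous sense and badly
approximable with respect to a shift. Their method does not allow the two roles
to be exchanged, and they raise the reversed problem. As they explain, what is
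missing is a way to bring a point of the shifted grid close to the origin while
the homogeneous lattice, and possibly further grids, have no short vectors.

In this note we treat the reversed problem when the avoidance condition is the
homogeneous one. That is, we study the set $\Bad\cap W_\gamma(\tau)$ for
irrational $\gamma$.

\section{Statement and discussion of results}

The irrationality exponent $\omega(\gamma)$ of an irrational $\gamma$ is the
supremum of all $\omega$ such that $|\gamma-a/b|<b^{-\omega}$ for infinitely many
reduced fractions $a/b$. One always has $2\le\omega(\gamma)\le\infty$.

\begin{theorem}\label{main}
Let $(\gamma_i)$ be a finite or countable family of irrational numbers and let
$\omega_*=\inf_i\omega(\gamma_i)$. If $1\le\tau<\min(\omega_*,3)$, then
$$
\dim\Big(\Bad\cap\bigcap_i W_{\gamma_i}(\tau)\Big)=\frac{2}{1+\tau}.
$$
\end{theorem}

\begin{coro}
For every irrational $\gamma$ and every $1\le\tau<2$ we have
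$\dim(\Bad\cap W_\gamma(\tau))=2/(1+\tau)$.
\end{coro}

One might expect the same formula for all irrational $\gamma$ and all $\tau$.
This is false. Let $b_1<b_2<\dots$ be the denominators of the convergents of
$\gamma$, and put
$$
\kappa(\gamma)=\liminf_{k\to\infty}\frac{\log b_{k+1}}{\log b_k}\in[1,\infty].
$$

\begin{theorem}\label{empty}
If $\kappa(\gamma)>1$ and $\tau>3+\dfrac{2}{\kappa(\gamma)-1}$, then
$\Bad\cap W_\gamma(\tau)=\emptyset$.
\end{theorem}

If $\kappa(\gamma)=\infty$, then also $\omega(\gamma)=\infty$ and the two
theorems meet. In particular, the number $3$ in Theorem~\ref{main} cannot be
increased.

\begin{coro}
If $\kappa(\gamma)=\infty$, then $\Bad\cap W_\gamma(\tau)$ has dimension
$2/(1+\tau)$ for $1\le\tau<3$ and is empty for $\tau>3$.
\end{coro}

We do not decide the exponents that lie between the ranges of the two theorems.
For instance, when $\gamma$ is badly approximable we prove nothing for
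$\tau\ge2$. Nor do we impose bad approximability with respect to further shifts.

We deduce Theorem~\ref{main} from a statement about continuants modulo an integer
$b$. Such statements occur in work on Zaremba's conjecture, and we borrow two
ideas from there. The first, used by Bourgain and Kontorovich~\cite{BK}, is to
cut a continued fraction into independent blocks of prescribed sizes. The second,
used by Moshchevitin and Shkredov~\cite{MS} and by Moshchevitin, Murphy and
Shkredov~\cite{MMS}, is to combine expansion in $\SL_2$ with the fact that $E_A$
has dimension close to~$1$. The expansion estimate that we need is obtained by
the method of Sarnak and Xue~\cite{SX} and Gamburd~\cite{G}. We prove it in full,
because the modulus is arbitrary and the exponent must not depend on $A$.

Theorem~\ref{empty} is proved in Section~3, and Theorem~\ref{main} in Section~4.

\section{Proof of Theorem \ref{empty}}

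Choose a finite $\kappa$ with $1<\kappa<\kappa(\gamma)$ and
$\tau>3+2/(\kappa-1)$. The last inequality allows us to choose $\alpha$ with
\begin{equation}\label{alpha}
\frac{\kappa}{\kappa-1}<\alpha<\frac{\tau-1}{2}.
\end{equation}
Let $x\in W_\gamma(\tau)$ and let $q$ be a large solution of
$\|qx-\gamma\|<q^{-\tau}$. Define $k$ by $b_k\le q^\alpha<b_{k+1}$. Then $k$ is
large, so $b_k\le b_{k+1}^{1/\kappa}$. From
$\|b_kqx\|\le b_k\|qx-\gamma\|+\|b_k\gamma\|$ we get
$$
b_kq\,\|b_kqx\|\le b_k^2q^{1-\tau}+\frac{qb_k}{b_{k+1}}
\le q^{2\alpha+1-\tau}+q^{1-\alpha(1-1/\kappa)}.
$$
Both exponents are negative by \eqref{alpha}. Letting $q\to\infty$ through the
solutions, we see that $x\notin\Bad$. \qed

\section{Proof of Theorem \ref{main}}

The upper bound is contained in \eqref{lev}, so only the lower bound needs a
proof. Subsections 4.1 and 4.2 fix the notation and state two facts. The first
is proved in 4.3 by transference, and the second in 4.4 and 4.5 by expansion.
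In 4.6 we derive the theorem from them.

We write $|\cdot|$ for the Euclidean norm of a vector, the operator norm of a
matrix, the length of an interval and the cardinality of a finite set. The number
of divisors of $n$ is $\Delta(n)$; recall that $\Delta(n)=n^{o(1)}$.

\subsection{Parameters and words}

Fix $\sigma$ with $\tau<\sigma<\min(\omega_*,3)$ and put
$\lambda=(3-\sigma)/2\in(0,1)$. Fix $\epsilon>0$ so small that
\begin{equation}\label{eps}
\epsilon\le\lambda/3,\qquad(1+\epsilon)\tau\le\sigma,\qquad
\sigma+2\epsilon<\omega_*,
\end{equation}
and put $\eta=\epsilon/40$ and $\delta=1-\eta/3$. By Jarn\'{\i}k's theorem there
is an $A$ with $\dim E_A>\delta$. By Frostman's lemma \cite[Ch.~4]{F} there are a
probability measure $m$ on $E_A$ and a constant $C\ge1$ such that
\begin{equation}\label{frost}
m(J)\le C|J|^\delta\qquad\text{for every interval }J.
\end{equation}
Implied constants may depend on all these parameters.

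A \emph{word} is a finite sequence $w=(a_1,\dots,a_n)$ of integers from $[1,A]$.
We put
$$
M(w)=\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots
\begin{pmatrix}0&1\\1&a_n\end{pmatrix}
=\begin{pmatrix}p'&p\\q'&q\end{pmatrix},\qquad q(w)=q,
$$
and
$$
I(w)=\Big\{\frac{p+p'y}{q+q'y}:\ 0\le y\le1\Big\}.
$$
An irrational number of $[0,1]$ lies in $I(w)$ exactly when its continued
fraction begins with $w$. We use the standard inequalities
\begin{equation}\label{std}
\frac{1}{2q(w)^2}\le|I(w)|\le\frac1{q(w)^2},\qquad
q(v)q(w)\le q(vw)\le2q(v)q(w).
\end{equation}

A word of even length is called \emph{even}; for such words $M(w)\in\SL_2(\Z)$.
We have $p/q=[0;a_1,\dots,a_n]$ and $q'/q=[0;a_n,\dots,a_1]$, and a rational
number has at most one such expansion of even length. Hence an even word is
determined by either of the primitive vectors $(p,q)$ and $(q',q)$.

For $Y>1$ let $\Omega(Y)$ be the set of even words $w$ with $q(w)\ge Y$ such that
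$q(v)<Y$ for every proper even prefix $v$ of $w$. Then
$$
Y\le q(w)\le(A+1)^2Y\qquad(w\in\Omega(Y)).
$$
No word of $\Omega(Y)$ is a prefix of another. The intervals $I(w)$,
$w\in\Omega(Y)$, have disjoint interiors and cover $E_A$. So \eqref{frost} gives
$1\le C|\Omega(Y)|Y^{-2\delta}$, and therefore
\begin{equation}\label{many}
|\Omega(Y)|\ge Y^{2-\eta}\qquad\text{for all large }Y.
\end{equation}

\subsection{Outline of the proof}

Fix an even word $w_0$, possibly empty. It stands for the part of the continued
fraction that has already been chosen. Let $a/b$ be a reduced fraction with $b$
large. Put $L=\lfloor b^\lambda\rfloor$ and
$$
\Omega_1=\Omega(b),\qquad\Omega_2=\Omega(b^\epsilon),\qquad\Omega_3=\Omega(b/L).
$$
Our target is the set $U$ of integer vectors $(-u_1,u_2)$ with
$$
2L<u_1\le3L,\qquad L<u_2\le2L,\qquad\gcd(u_1,u_2,b)=1.
$$
A word $W=w_0w_1w_2w_3$ with $w_j\in\Omega_j$ $(j=1,2,3)$ is \emph{admissible} if
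the row vector $(0,a)M(W)$ is congruent modulo $b$ to an element of $U$. By
\eqref{std},
\begin{equation}\label{size}
b^{2+\epsilon}/L\le q(W)\ll_{w_0}b^{2+\epsilon}/L,\qquad
q(W)^2\ll_{w_0}b^{1+\sigma+2\epsilon}.
\end{equation}
We shall prove that the following holds as soon as $b$ is large enough in terms
of $w_0$ and the parameters.

\medskip
\textbf{Fact A.} \emph{If $|\gamma-a/b|<b^{-\sigma-2\epsilon}$ and $W$ is
admissible, then there is an integer $s\ge b$ such that
$\|sx-\gamma\|<s^{-\tau}$ for all $x\in I(W)$.}

\medskip
\textbf{Fact B.} \emph{For all but at most $b^{2-\epsilon/10}$ words
$w_1\in\Omega_1$ there exist $w_2\in\Omega_2$ and $w_3\in\Omega_3$ such that
$w_0w_1w_2w_3$ is admissible.}

\medskip
The reason for Fact B is as follows. Moving forward from $(0,a)M(w_0)$ by the
block $w_1$, we reach at least a proportion $b^{-O(\eta)}$ of the primitive
vectors modulo $b$. Moving backward from $U$ by the block $w_3$, we do the same.
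The short block $w_2$ has a spectral gap, which joins these two sets.

\subsection{Application of a transference identity}

We prove Fact A. Let $p',p,q',q$ be the entries of $M(W)$, and let
$\beta=\gamma-a/b$. There is $(-u_1,u_2)\in U$ with $aq'\equiv-u_1$ and
$aq\equiv u_2\pmod b$. Thus the numbers
$$
\theta'=-\frac{u_1}{b}+q'\beta,\qquad\theta=\frac{u_2}{b}+q\beta
$$
satisfy $\theta'\equiv q'\gamma$ and $\theta\equiv q\gamma\pmod1$. By
\eqref{size} and $\sigma=3-2\lambda$ we have
$q|\beta|\ll_{w_0}b^{\lambda-1-\epsilon}$. Hence, for large $b$,
$$
-4L/b\le\theta'\le-L/b,\qquad0<\theta\le4L/b.
$$
Put $s=\theta q'-\theta'q$. This number is congruent to
$q\gamma q'-q'\gamma q=0$ modulo $1$, so it is an integer. It lies between $qL/b$
and $8qL/b$, whence
$$
b^{1+\epsilon}\le s\ll_{w_0}b^{1+\epsilon}.
$$
Since $p'q-pq'=1$, for every real $x$ we have
$$
\theta\,(q'x-p')-\theta'(qx-p)=sx-(\theta p'-\theta'p)\equiv sx-\gamma\pmod1.
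$$
On $I(W)$ both $|q'x-p'|$ and $|qx-p|$ are at most $1/q$. So for $x\in I(W)$,
$$
\|sx-\gamma\|\le\frac{8L}{bq}\le\frac{8L^2}{b^{3+\epsilon}}
\le8b^{-\sigma-\epsilon}.
$$
On the other hand, \eqref{eps} gives $s^{-\tau}\gg_{w_0}b^{-\sigma}$. This proves
Fact A.

\subsection{A spectral gap}

Let $G_d=\SL_2(\Z/d\Z)$, and let $\Gamma(d)$ be the kernel of the surjection
$\SL_2(\Z)\to G_d$. We call an irreducible unitary representation of $G_d$
\emph{new} if, for every prime $\ell\mid d$, it is non-trivial on the kernel of
$G_d\to G_{d/\ell}$. The first lemma is classical.

\begin{lemma}\label{dimrep}
A new representation $\rho$ of $G_d$ has dimension at least $d/\Delta(d)^3$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\rho$ is a tensor product of new
representations of the groups $G_{\ell^k}$, where $\ell^k$ runs over the exact
prime power divisors of $d$. It is therefore enough to show that
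$\dim\rho\ge d/8$ when $d=\ell^k$.

Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The kernel of
$G_d\to G_{d/\ell}$ is generated by conjugates of $u^{d/\ell}$. For $k=1$ this is
the usual generation by elementary matrices. For $k\ge2$ the kernel consists of
the matrices $I+(d/\ell)Z$ with $\tr Z\equiv0\pmod\ell$. Modulo $\ell$, these $Z$
are spanned by the three conjugate matrices
$$
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
$$
Hence $\rho(u)^{d/\ell}$ is not the identity, and some primitive $d$-th root of
unity $\zeta$ is an eigenvalue of $\rho(u)$. For every unit $t$ modulo $d$ the
matrix $u^{t^2}$ is conjugate to $u$ in $G_d$, so $\zeta^{t^2}$ is an eigenvalue
too. There are at least $\varphi(d)/4\ge d/8$ squares of units.
\end{proof}

\begin{lemma}\label{gap}
If $Y$ is large enough, $d\ge Y$ and $\rho$ is a new representation of $G_d$,
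then
$$
\Big|\frac1{|\Omega(Y)|}\sum_{w\in\Omega(Y)}\rho(M(w))\Big|\le Y^{-1/10}.
$$
\end{lemma}

\begin{proof}
Let $\pi$ be the uniform probability measure on
$\{M(w):w\in\Omega(Y)\}\subset\SL_2(\Z)$, and let $\check\pi$ be its image under
inversion. We have to bound $|\rho(\pi)|$.

\emph{Step 1: a pointwise bound for the random walk.}
Let $\mathcal H$ be the support of $\pi$ or of $\check\pi$. We claim that
\begin{equation}\label{unit}
\sum_{h\in\mathcal H}|h\xi|^{-1}\ll Y\log Y
\end{equation}
uniformly in the unit column vector $\xi$. From each $h$ select a row $r_h$: the
row $(q',q)$ if $h=M(w)$, and the row $(q,-p)$ if $h=M(w)^{-1}$. By 4.1, the
$r_h$ with $h\in\mathcal H$ are pairwise non-parallel integer vectors of length
$\asymp Y$. So the angles between the lines they span are $\gg Y^{-2}$, and
$|\mathcal H|\ll Y^2$.

Enumerate $\mathcal H$ as $h_1,h_2,\dots$ by increasing angle between $\R r_h$
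and $\xi^\perp$. For $j\ge3$ this angle is $\gg jY^{-2}$, so
$|h_j\xi|\ge|r_{h_j}\xi|\gg j/Y$. For $j\le2$ we use
$|h_j\xi|\ge|h_j^{-1}|^{-1}\gg1/Y$. Summation over $j$ gives \eqref{unit}.

Put $\phi(g)=1/|g|$. For each $g$ there is a unit vector $\xi$ such that
$|hg|\ge|g|\,|h\xi|$ for all $h$. Hence, by \eqref{many} and \eqref{unit}, both
$\pi*\phi$ and $\check\pi*\phi$ are at most $Y^{-1+2\eta}\phi$ when $Y$ is large.

Let $n$ be the least integer such that $N=Y^{2n}\ge d^3$. Then $N\le d^5$. The
measure $\nu=(\check\pi*\pi)^{*n}$ is supported on matrices of norm at most
$R=N^{1+\eta}$. Since $\phi(I)=1$,
\begin{equation}\label{point}
\nu(g)\le(\nu*\phi)(g)\le N^{-1+2\eta}|g|^{-1}.
\end{equation}

\emph{Step 2: the probability of returning to $\Gamma(d)$.}
Below, $o(1)$ refers to $d\to\infty$. An element $g\ne I$ of $\Gamma(d)$ has
$|g|\ge d/2$. Writing $g=I+dZ$ and expanding $\det g=1$, we find
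$\tr g\equiv2\pmod{d^2}$.

Let $d/2\le T\le2R$, and count the $g\in\Gamma(d)$ with $|g|\le T$. There are
$O(T/d)$ choices for $g_{11}$ and $O(T/d^2+1)$ choices for the trace. They
determine the product $g_{12}g_{21}$. If this product is not zero, it has
$d^{o(1)}$ factorizations. The triangular matrices number $O(T/d)$. So the total
is at most $(T^2/d^3+T/d)\,d^{o(1)}$. Summing \eqref{point} over dyadic ranges of
$|g|$, and using $R\ge d^3$, we obtain
$$
\nu(\Gamma(d))\le N^{-1+2\eta}R\,d^{-3+o(1)}\le d^{-3+15\eta+o(1)}.
$$

\emph{Step 3: the trace.}
Summing over all irreducible representations $\rho'$ of $G_d$, we have
$$
\sum_{\rho'}\dim\rho'\cdot\tr\rho'(\nu)=|G_d|\,\nu(\Gamma(d))\le d^{15\eta+o(1)}.
$$
Each $\rho'(\nu)=(\rho'(\pi)^*\rho'(\pi))^n$ is positive semidefinite. We keep
only the term $\rho'=\rho$ and apply Lemma~\ref{dimrep}. As $\eta\le1/40$, for
large $Y$ this gives
$$
|\rho(\pi)|^{2n}\le d^{-1+15\eta+o(1)}\le d^{-1/2}\le N^{-1/10}=Y^{-2n/10}.
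\qedhere
$$
\end{proof}

\subsection{Primitive vectors modulo $b$}

We prove Fact B. For $d\ge1$ let $X_d$ be the set of row vectors
$v\in(\Z/d\Z)^2$ with $\gcd(v_1,v_2,d)=1$. The group $G_d$ acts transitively on
$X_d$, and
$$
|X_d|=d^2\prod_{\ell\mid d}(1-\ell^{-2})\asymp d^2.
$$
We give $X_b$ the uniform probability measure. Since $3L<b$, we may regard $U$ as
a subset of $X_b$.

For $e\mid b$ let $\mathcal E_e$ be the conditional expectation on $X_b$ given
$v\bmod e$. These projections commute with the action of $G_b$, and
$\mathcal E_e\mathcal E_{e'}=\mathcal E_{\gcd(e,e')}$ by the Chinese remainder
theorem. With $\mu$ the M\"obius function, the operators
$$
P_d=\sum_{e\mid d}\mu(d/e)\,\mathcal E_e\qquad(d\mid b)
$$
are therefore mutually orthogonal projections whose sum is the identity. The
range $H_d$ of $P_d$ is a representation of $G_d$. It consists of the functions
of $v\bmod d$ that are annihilated by $\mathcal E_{d/\ell}$ for all primes
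$\ell\mid d$.

Every irreducible constituent of $H_d$ is new. To see this, we check that the
kernel of $G_d\to G_{d/\ell}$ is transitive on each fibre of $X_d\to X_{d/\ell}$.
We may assume that $d=\ell^k$ and that the fibre contains $(1,0)$. For $k=1$ the
kernel is all of $G_\ell$. For $k\ge2$, a vector $(y,z)$ of the fibre is the first
row of the element
$\left(\begin{smallmatrix}y&z\\0&y^{-1}\end{smallmatrix}\right)$ of the kernel.
Thus a function $F\in H_d$ fixed by the kernel satisfies
$F=\mathcal E_{d/\ell}F=0$.

For $j=2,3$ define
$$
(T_jF)(v)=\frac1{|\Omega_j|}\sum_{w\in\Omega_j}F(vM(w)).
$$
Let $f$ be the multiple of the indicator function of $U$ that has mean $1$. Put
$D=L^{1/2}$ and
$$
P^-=\sum_{d\mid b,\ 1<d\le D}P_d,\qquad P^+=\sum_{d\mid b,\ d>D}P_d.
$$
Then
\begin{equation}\label{split}
T_2T_3f=1+T_2T_3P^-f+T_2P^+T_3f.
\end{equation}
We estimate the last two terms in turn.

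\medskip
\emph{Small divisors.} Let $e\mid b$, $e\le D$ and $v\in X_e$. By M\"obius
inversion over the divisors $k$ of $b$ that are prime to $e$, the number of
$u\in U$ with $u\equiv v\pmod e$ equals
$$
\sum_k\mu(k)\Big(\frac{L^2}{k^2e^2}+O\Big(\frac Le\Big)\Big)
=\frac{L^2}{b^2}\cdot\frac{|X_b|}{|X_e|}
\Big(1+O\Big(\frac{\Delta(b)\,e}{L}\Big)\Big).
$$
The case $e=1$ shows that $|U|/|X_b|\sim L^2/b^2$. In particular $U$ is not
empty. The general case then gives $\mathcal E_ef=1+O(\Delta(b)L^{-1/2})$
everywhere on $X_b$. Since $P_d1=0$ for $d>1$, for large $b$ we get
\begin{equation}\label{low}
\max|T_2T_3P^-f|\le\max|P^-f|\le O\big(\Delta(b)^3L^{-1/2}\big)\le\tfrac12.
\end{equation}

\medskip
\emph{Large divisors.} We first show that
\begin{equation}\label{flat}
0\le T_3f\ll b^{\eta}.
\end{equation}
Fix $v\in X_b$. Suppose that $w\in\Omega_3$ and $vM(w)\equiv u\pmod b$ for some
$u=(-u_1,u_2)\in U$. The integer vector
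$$
uM(w)^{-1}=\big(-(u_1q+u_2q'),\ u_1p+u_2p'\big)
$$
is congruent to $v$ and has length $\ll L\cdot b/L=b$. So there are $O(1)$
possibilities for it. It determines $w$: as $0<u_2<u_1$, the number
$(u_1p+u_2p')/(u_1q+u_2q')$ is an interior point of $I(w)$. Thus only $O(1)$
words contribute to $(T_3f)(v)$. By \eqref{many},
$$
(T_3f)(v)\ll\frac{(b/L)^2}{|\Omega_3|}\le b^\eta,
$$
which is \eqref{flat}.

By \eqref{eps} we have $D\ge b^\epsilon$ for large $b$. So Lemma~\ref{gap}, with
$Y=b^\epsilon$, applies to every irreducible constituent of the range of $P^+$.
Hence
\begin{equation}\label{high}
\frac1{|X_b|}\sum_{v\in X_b}|(T_2P^+T_3f)(v)|^2\ll b^{-\epsilon/5+2\eta}
=b^{-3\epsilon/20}.
\end{equation}

\medskip
By \eqref{split}, \eqref{low} and \eqref{high}, the function $T_2T_3f$ vanishes
at no more than $O(b^{2-3\epsilon/20})$ points of $X_b$. For $w_1\in\Omega_1$ let
$$
v(w_1)=(0,a)M(w_0w_1)\bmod b\ \in X_b.
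$$
The integer vectors $(0,1)M(w_0w_1)$ are distinct and have length $O_{w_0}(b)$,
and $a$ is invertible modulo $b$. So the map $w_1\mapsto v(w_1)$ takes each value
$O_{w_0}(1)$ times. Hence, for large $b$, we have $(T_2T_3f)(v(w_1))>0$ for all
but at most $b^{2-\epsilon/10}$ words $w_1$. This positivity means that
$v(w_1)M(w_2)M(w_3)\in U$ for some $w_2\in\Omega_2$ and $w_3\in\Omega_3$. Fact B
is proved.

\subsection{The Cantor set}

Fix a number $t$ with
\begin{equation}\label{t}
0<t<\frac{2\delta}{1+\sigma+2\epsilon};
\end{equation}
note that $t<\delta$. Let $i(0),i(1),\dots$ be a sequence in which each index of
the family $(\gamma_i)$ occurs infinitely often. We construct a tree of even
words, and give each node $W$ a mass $\widetilde m(W)$ such that
\begin{equation}\label{node}
\widetilde m(W)\le q(W)^{-2t}.
\end{equation}
The root is the empty word, with mass $1$.

Let $w_0$ be a node of level $k$. By \eqref{eps} there are reduced fractions
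$a/b$ with $|\gamma_{i(k)}-a/b|<b^{-\sigma-2\epsilon}$ and with $b$ arbitrarily
large. Take one for which $b\ge k$ and $b$ is large enough in terms of $w_0$ for
Facts A and B and for the estimates below.

Let $\mathcal G$ be the set of $w_1\in\Omega_1$ that can be completed to an
admissible word. For each $w_1\in\mathcal G$ choose one such word
$W=w_0w_1w_2w_3$. These words are the children of $w_0$. By Fact B and
\eqref{frost},
$$
S=\sum_{w_1\in\mathcal G}m(I(w_1))\ge1-Cb^{2-\epsilon/10-2\delta}\ge\tfrac12,
$$
because $2-2\delta=\epsilon/60$. We put
$$
\widetilde m(W)=\widetilde m(w_0)\,m(I(w_1))/S.
$$
This is at most $2Cb^{-2\delta}$. By \eqref{size} and \eqref{t}, the children
satisfy \eqref{node} when $b$ is large.

Let $K$ be the set of numbers whose continued fractions are given by the infinite
branches of the tree. Then $K\subset E_A\subset\Bad$, and Fact A shows that
$K\subset W_{\gamma_i}(\tau)$ for every $i$. The masses define a probability
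measure on $K$, which we also denote by $\widetilde m$.

We claim that every word $v$ satisfies
\begin{equation}\label{all}
\widetilde m(I(v))\le8C\,q(v)^{-2t}.
\end{equation}
If the left side is not zero, then $v=w_0v'$ is a prefix of a child
$W=w_0w_1w_2w_3$ of some node $w_0$. There are two cases.

\textbf{Case 1.} The word $v'$ is a prefix of $w_1$. Then, by \eqref{node},
\eqref{frost} and \eqref{std},
$$
\widetilde m(I(v))\le2\,\widetilde m(w_0)\,m(I(v'))
\le2C\,q(w_0)^{-2t}q(v')^{-2\delta}\le8C\,q(v)^{-2t}.
$$

\textbf{Case 2.} The word $w_1$ is a prefix of $v'$. Then $W$ is the only child
of $w_0$ that begins with $v$, and so
$$
\widetilde m(I(v))=\widetilde m(W)\le q(W)^{-2t}\le q(v)^{-2t}.
$$

Now let $J$ be an interval with $0<|J|<1$. The intervals $I(v)$ with
$v\in\Omega(|J|^{-1/2})$ cover $K$, have disjoint interiors and have length
$\gg|J|$. So $J$ meets $O(1)$ of them, and \eqref{all} gives
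$\widetilde m(J)\ll|J|^t$. By the mass distribution principle \cite[Ch.~4]{F},
$\dim K\ge t$. As $t$ was subject only to \eqref{t}, we conclude that
$$
\dim\Big(\Bad\cap\bigcap_iW_{\gamma_i}(\tau)\Big)
\ge\frac{2-\epsilon/60}{1+\sigma+2\epsilon}.
$$
Letting first $\epsilon\to0$ and then $\sigma\to\tau$, we obtain
Theorem~\ref{main}. \qed

\end{document}
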